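\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\lomegaone}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\linf}{\ensuremath{\mathcal{L}_{\infty,\omega}}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\APSpec}{\mathrm{AP}\text{-}\mathrm{Spec}}
\newcommand{\Mr}{\mathsf{M}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openq}[theorem]{Open Question}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

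\title{Amalgamation spectra of complete $\mathcal{L}_{\omega_1,\omega}$-sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinapova and Souldatos found an incomplete $\lomegaone$-sentence whose
amalgamation spectrum, under substructure, is consistently right-closed and
consistently right-open. We prove the following about \emph{complete} sentences.
\begin{enumerate}
\item Every $\Sigma^1_2$ class of uncountable cardinals contained in Mr\'owka's
class is the class of cardinals in which some complete sentence with arbitrarily
large models fails amalgamation. If there are no weakly inaccessible cardinals,
this describes all amalgamation spectra above $\aleph_0$.
\item In ZFC, each of $[\aleph_0,\aleph_{\omega_1}]$,
$[\aleph_0,\aleph_{\omega_1})$ and $[\aleph_0,2^{\aleph_1})$ is the amalgamation
spectrum of a complete sentence.
\item One complete sentence both satisfies and fails amalgamation cofinally below
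the first measurable cardinal. Complete sentences have a Hanf number for
amalgamation under substructure if and only if a measurable cardinal exists.
\item Under $\linf$-elementary embeddings, every model-existence spectrum is the
amalgamation spectrum of a complete sentence with arbitrarily large models.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\phi$ be an $\lomegaone$-sentence in a countable vocabulary. We write
$\Spec(\phi)$ for the class of infinite cardinalities of models of $\phi$. The
\emph{amalgamation spectrum} $\APSpec(\phi)$ consists of those
$\kappa\in\Spec(\phi)$ with the following property: whenever
$M_0\subset M_1,M_2$ are models of $\phi$ of size $\kappa$, there are embeddings
of $M_1$ and $M_2$ into one model of $\phi$ which agree on $M_0$. Here $\subset$
is the substructure relation, as in \cite{SS}.

We call $\phi$ \emph{complete} if it has no finite models and exactly one
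countable model up to isomorphism.
\end{definition}

Sinapova and Souldatos \cite{SS} wrote down a sentence $\psi$ coding Kurepa trees
and showed that $\APSpec(\psi)=\Spec(\psi)\setminus\{\aleph_0\}$. By forcing, they
made this spectrum equal to $[\aleph_1,\aleph_{\omega_1}]$. Starting from a Mahlo
cardinal, they also made it equal to $[\aleph_1,2^{\aleph_1})$ with $2^{\aleph_1}$
weakly inaccessible. Marangelis \cite{Mar} carried the method to higher Kurepa
trees. The sentence $\psi$ is not complete, its amalgamation spectrum is always an
interval, and the interval ends only because $\psi$ has no larger models. We
remove all three restrictions.

Several other amalgamation spectra are known. In the classes of \cite{BKS} and
\cite{KLH}, amalgamation holds up to a point below $\beth_{\omega_1}$ and fails
later on. For complete sentences, Baldwin, Koerwien and Laskowski \cite{BKL} gave
examples in which it holds up to $\aleph_{r-2}$, fails in $\aleph_{r-1}$, and holds
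in $\aleph_r$ because all models of that size are maximal. Baldwin and Shelah
\cite{BS1} ask for a class, preferably given by a complete sentence, in which
amalgamation holds non-trivially in two cardinals and fails between them. Boney
and Souldatos \cite{BoSo} made joint embedding alternate cofinally below the first
measurable cardinal, with an incomplete sentence, and left the case of
amalgamation open.

Two notions are needed to state our results.

\begin{definition}\label{classes}
\begin{enumerate}
\item A class $F$ of uncountable cardinals is $\Sigma^1_2$ if there is an
$\lomegaone$-sentence $\sigma$, in a countable relational vocabulary containing a
binary symbol $R$, such that for all uncountable $\kappa$,
\[
\kappa\in F\iff\text{some structure $(\kappa,R)$ has no expansion to a model of $\sigma$.}
\]
Its complement among the uncountable cardinals is called $\Pi^1_2$.
\item An ultrafilter $U$ on a set $X$ \emph{bounds} $h:X\to\omega$ if $h$ is
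bounded on a member of $U$. An infinite cardinal $\kappa$ belongs to
\emph{Mr\'owka's class} $\Mr$ if there are functions $h_b:\kappa\to\omega$, for
$b<\kappa$, such that every ultrafilter bounding all of them is principal.
\end{enumerate}
\end{definition}

An infinite structure in a countable vocabulary can be coded by a graph of the
same size. So (1) is the usual notion: $F$ is defined by a second-order sentence
$\exists\bar R\,\forall\bar S\,\theta$ with $\theta\in\lomegaone$. The class $\Mr$
contains all infinite cardinals below the first weakly inaccessible, and it
contains $2^\nu$ for all infinite $\nu$ below the first measurable
(Lemma~\ref{mrowka}).

\begin{theorem}\label{main}
For every $\Sigma^1_2$ class $F$ of uncountable cardinals there is a complete
$\lomegaone$-sentence $\chi$, with models in all infinite cardinalities and no
maximal models, such that
\begin{enumerate}
\item $\chi$ satisfies disjoint amalgamation in every infinite $\lambda\notin F$;
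\item $\chi$ fails amalgamation in every $\kappa\in F\cap\Mr$.
\end{enumerate}
\end{theorem}

The hypothesis on $F$ is optimal, since the uncountable part of every amalgamation
spectrum is $\Pi^1_2$. Hence, in the absence of weakly inaccessible cardinals,
complete sentences realize all amalgamation spectra above $\aleph_0$
(Corollary~\ref{exact}). Theorem~\ref{main} also gives in ZFC the endpoints that
\cite{SS} obtains by forcing (Corollary~\ref{intervals}).

Grossberg \cite{Gr} conjectured that amalgamation has a Hanf number for abstract
elementary classes, and Baldwin and Boney \cite{BB} obtained one from a strongly
compact cardinal. Corollary~\ref{hanf} settles the analogous question for complete
sentences under substructure.

The choice of embeddings matters. We can arrange that all embeddings between
models in Theorem~\ref{main} are first-order elementary
(Proposition~\ref{marker}). They are not all $\linf$-elementary, however, and the
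models of $\chi$ are not closed under unions of chains. So we answer the questions
of \cite{BS1} and \cite{BoSo} for the notion of amalgamation used in \cite{SS}, and
not for the abstract elementary class of a complete sentence. For that class we
prove less.

\begin{theorem}\label{elementary}
For every $\lomegaone$-sentence $\phi$ with an infinite model there is a complete
sentence $\phi^*$, with models in all infinite cardinalities and no maximal
models, such that every embedding between models of $\phi^*$ is
$\linf$-elementary and $\APSpec(\phi^*)=\Spec(\phi)$.
\end{theorem}

Applied to $\psi$, this gives a single complete sentence whose amalgamation
spectrum under $\linf$-elementary embeddings is consistently right-closed and
consistently right-open.

Some of our ideas come from earlier work. Maximal models below the first
measurable are obtained from the absence of countably complete ultrafilters in
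\cite{BS1,BoSo}, and for a complete sentence in ZFC in \cite{BS2}.
Lemma~\ref{maximal} is a form of that theorem, with a proof suited to the coding we
need. Making amalgamation depend on the existence of a coloring follows
\cite{BKS,KLH}, and we pass to complete sentences through Fra\"iss\'e limits, as in
\cite{BKL}.

Section~\ref{modeltheory} builds the sentences and proves
Theorems~\ref{main} and~\ref{elementary}. Section~\ref{spectra} derives the
particular spectra and the consistency results.

\section{Generic structures and $\lomegaone$}\label{modeltheory}

\begin{convention}
We describe structures by \emph{data}. Each datum is attached to finitely many
points, which form its \emph{carrier}. A finite set will carry only finitely many
data, each with countably many possible values, so there are countably many finite
structures up to isomorphism. We regard such structures as relational, with one
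$n$-ary predicate for each isomorphism type of an enumerated $n$-element
structure. Substructures are then restrictions, and any condition on finite
substructures can be expressed in $\lomegaone$.
\end{convention}

We first break the statement ``$B$ embeds into a model of $\theta$'' into finite
pieces. Let $\theta$ be an $\lomegaone$-sentence whose vocabulary contains a
relational vocabulary $\tau_0$, possibly empty. Fix a countable fragment with
Skolem functions that contains $\theta$ (see \cite{Ke}), written with $\neg$,
$\bigvee$ and $\exists$. List its formulas as $\varphi_k(x_1,\dots,x_{n_k})$,
$k<\omega$. A \emph{Skolem model} is a model of $\theta$ and the Skolem axioms.
Every model of $\theta$ expands to one. For $\bar a$ in a Skolem model $N$ let
\[
\val_N(k,\bar a)=
\begin{cases}
0&\text{if $\varphi_k(\bar a)$ is false,}\\
j+1&\text{if $\varphi_k(\bar a)$ is a disjunction whose first true disjunct is the $j$-th,}\\
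1&\text{otherwise.}
\end{cases}
\]

\begin{definition}
A \emph{$\theta$-pattern} of a finite $\tau_0$-structure $u$ is a function
\[
(k,\bar a)\mapsto\val_N(k,f(\bar a))\qquad(k<|u|,\ \bar a\in u^{n_k}),
\]
where $f$ is a $\tau_0$-embedding of $u$ into a Skolem model $N$. A \emph{complex}
is a family of finite sets closed under subsets. A \emph{certificate} for a complex
of subsets of a $\tau_0$-structure assigns a $\theta$-pattern $p_u$ to each member
$u$, so that $p_v\subset p_u$ whenever $v\subset u$.
\end{definition}

Being a $\theta$-pattern is a $\Sigma^1_1$ property, by the L\"owenheim--Skolem
theorem. Therefore the sentences that we define from patterns do not change in
forcing extensions.

\begin{lemma}\label{patterns}
An infinite $\tau_0$-structure $B$ embeds into a model of $\theta$ if and only if
$[B]^{<\omega}$ has a certificate.
\end{lemma}

\begin{proof}
The restrictions of an embedding give a certificate. Conversely, the union of the
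patterns in a certificate is a function $\val$ defined on all pairs $(k,\bar a)$
from $B$. Any finitely many of its values are attained together in one Skolem
model, under an embedding of a finite part of $B$.

Let $T=\{\varphi_k(\bar a)\mid\val(k,\bar a)\neq0\}$, a set of sentences with
constants from $B$. Then $T$ is finitely satisfiable and decides every sentence of
the fragment. It contains $\theta$, the Skolem axioms and the diagram of $B$. It
also contains a disjunct of each of its disjunctions, namely the one specified by
$\val$. By induction on formulas, the model of closed terms satisfies $T$.
\end{proof}

We now fix a $\Sigma^1_2$ class $F$, and a sentence $\sigma$ that defines it as in
Definition~\ref{classes}.

\begin{definition}
A \emph{frame} on a set $M$ consists of
\begin{itemize}
\item a number $d(y,b)\in\omega$ for all $y,b\in M$;
\item a finite set $\Phi(u)\subset\omega^u$ for each nonempty finite $u\subset M$;
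\item a bit $q(e,p,a,b)\in\{0,1\}$ for all $e,p,a,b\in M$.
\end{itemize}
The frame is \emph{lawful} if
$\langle d(y,b)\mid b\in u\rangle\notin\Phi(u)$ whenever $y\notin u$.
\end{definition}

The data $d$ and $\Phi$ will make certain frames maximal, and $q$ will hide a
binary relation. The following sentence $\sigma^*$ says that the hidden relation is
no witness to membership in $F$. To the vocabulary of frames add constants $e_n$,
$n<\omega$, and for each symbol $S$ of $\sigma$ a symbol $S^+$ with one more place.
Let $\sigma^*$ say that the frame is lawful, and that either every element is one
of the $e_n$, or the following hold:
\begin{enumerate}[(a)]
\item the $e_n$ are distinct;
\item for all $p,a,b$ there are infinitely many $n$ with
$q(e_n,p,a,b)=1\leftrightarrow R^+(p,a,b)$;
\item for every $p$, the relations $S^+(p,\cdot)$ form a model of $\sigma$.
\end{enumerate}

\begin{lemma}\label{expand}
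Every infinite lawful frame whose size is not in $F$ expands to a model of
$\sigma^*$.
\end{lemma}

\begin{proof}
This is clear for countable frames. Otherwise choose any distinct $e_n$, and choose
$R^+$ to satisfy (b). Since the size is not in $F$, each relation $R^+(p,\cdot)$
expands to a model of $\sigma$.
\end{proof}

Until the end of Subsection~\ref{apsection}, patterns are $\sigma^*$-patterns and
$\tau_0$ is the vocabulary of frames.

\begin{definition}
A \emph{layered structure} is a set $M$ with the following data for each $r\in M$.
Here $x$ and $s$ range over $M$, and $u$ over the finite subsets of $M$.
\begin{itemize}
\item A frame $G_r=(d_r,\Phi_r,q_r)$ on $M$.
\item \emph{Opinions} $o_r(s,u)\in\{0,1,*\}$. The value $*$ means no opinion.
\item Numbers $n_r(x,s)\in\omega$.
\item Finite partial functions $c_r(x,s,u)$ on $\omega$, whose values are functions
from $\{(k,\bar a)\mid k<|u|,\ \bar a\in u^{n_k}\}$ to $\omega$.
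\end{itemize}
The carrier of a datum consists of all the points it mentions, including $r$. The
\emph{neutral} value is $*$ for opinions, and $0$ or $\emptyset$ for the other
data. Put
\[
\Delta_r(x,s)=\{u\mid\{o_r(s,u),o_x(s,u)\}=\{0,1\}\}.
\]
\end{definition}

\begin{definition}\label{top}
A layered structure is \emph{pointed}, with \emph{top} $t$, if the following hold.
\begin{enumerate}
\item All data with carrier $\{t\}$ are neutral.
\item $G_t$ is lawful.
\item $o_x(t,u)=*$ for all $x,u$, and $o_t(s,u)\neq*$ for all $u$ and all $s\neq t$.
\item For all $x,s,u$:
\begin{itemize}
\item $\dom c_t(x,s,u)\subset n_t(x,s)$, and every value of $c_t(x,s,u)$ is a
pattern of $G_s\rest u$;
\item if $v\subset u$ and $i\in\dom c_t(x,s,u)$, then $c_t(x,s,v)(i)$ is defined
and is contained in $c_t(x,s,u)(i)$;
\item if $u\in\Delta_t(x,s)$, then $c_t(x,s,u)\neq\emptyset$.
\end{itemize}
\end{enumerate}
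\end{definition}

The top is unique, by (3). Only the data of the top are constrained, so $t$ may
become an ordinary point in an extension with a new top.

Call a family of finite sets \emph{$s$-small} if it is covered by finitely many
complexes that have certificates with respect to the frame $G_s$. Finite unions of
$s$-small families are $s$-small, and smallness is preserved in extensions. Clause
(4) says that $n_t$ and $c_t$ witness that each $\Delta_t(x,s)$ is $s$-small.
Conversely, if (1)--(3) hold and each $\Delta_t(x,s)$ is $s$-small, then $n_t$ and
$c_t$ can be redefined to make the structure pointed.

\begin{observation}\label{local}
Suppose that $t\in M$ satisfies (1) and (2), and that $o_t(s,u)=*$ exactly when
$s=t$. Suppose that every non-neutral datum $o_x(s,u)$ with $x\neq t$, and every
non-neutral datum $c_t(x,s,u)$, has its carrier inside a pointed substructure with
top $t$. Then $M$ is pointed. Indeed, the instance of (4) for $x,s,u$ involves only
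data carried by $\{t,x,s\}\cup u$, and it is trivial unless one of those two data
is non-neutral. The same reasoning gives (3).
\end{observation}

By a \emph{one-point extension} of a finite pointed structure we mean a pointed
extension by one element, with the same top.

\begin{lemma}\label{finite}
Let $B\subset B'$ be finite pointed structures with top $t$. Every one-point
extension $B\cup\{y\}$ is contained in a one-point extension $B'\cup\{y\}$.
\end{lemma}

\begin{proof}
Let $N$ exceed every entry of every member of every $\Phi_t(u)$ in $B'$ and in
$B\cup\{y\}$. Make all undefined data neutral, except that $o_t(s,u)=0$ for
$s\neq t$, and $d_t(y,b)=d_t(b,y)=N$ for $b\in B'\setminus B$.

Suppose that $\Phi_t(u)\neq\emptyset$ and $z\notin u$. Then $u$ lies in $B'$ or in
$B\cup\{y\}$. Either $u\cup\{z\}$ also lies in one of these two structures, or
$d_t(z,b)=N$ for some $b\in u$. So $G_t$ is lawful, and Observation~\ref{local}
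applies.
\end{proof}

The structure $\{t\}$ has a one-point extension, in which all data are neutral
except $o_t(y,u)=0$. So every finite pointed structure has one.

\begin{definition}
A pointed structure $M$ with top $t$ is \emph{rich} if, for every finite
$B\subset M$ containing $t$, every one-point extension of $B$ embeds into $M$ over
$B$. Let $\chi$ be the $\lomegaone$-sentence that says that the structure is
pointed and rich.
\end{definition}

Rich structures are infinite. Any two countable ones are isomorphic, by a
back-and-forth that begins with the tops and uses Definition~\ref{top}(1). The next
lemma shows that $\chi$ has models in every infinite cardinality, so $\chi$ is
complete.

\begin{lemma}\label{saturate}
Let $A$ be pointed with top $t$, and assume that $\Phi_t(u)=\emptyset$ for all
$u\subset A$. For every infinite $\lambda\geq|A|$ there is a model of $\chi$ of
size $\lambda$ that extends $A$ and has top $t$.
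\end{lemma}

\begin{lemma}\label{maximal}
If $\kappa\in F\cap\Mr$, then $\chi$ has a model $M$ of size $\kappa$, with top
$t$, such that the frame $G_t$ does not embed into any model of $\sigma^*$.
\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{saturate} and~\ref{maximal}]
One construction serves for both lemmas. For Lemma~\ref{maximal} take $A=\{t\}$ and
$\lambda=\kappa$. The universe is the disjoint union $M=A\cup\lambda$, and we call
the elements of $\lambda$ \emph{new}.

For Lemma~\ref{saturate} let $h_b:M\to\omega$, $b\in M$, be the zero functions. For
Lemma~\ref{maximal} let them witness $\kappa\in\Mr$, and fix a binary relation $R_0$
on $M$ that has no expansion to a model of $\sigma$.

\smallskip
\emph{The construction.} Assign to each pair $(w,j)\in[M]^{<\omega}\times\omega$ a
new point $y$ above all new points of $w$, with different points for different
pairs. Treat any unused new point as assigned to $(\emptyset,0)$. Define finite
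sets by recursion. For $a\in A$ let $\cl(a)=\{a\}$, and for $y$ assigned to $(w,j)$
let
\[
s(y)=\{t\}\cup\cl(w),\qquad\cl(y)=s(y)\cup\{y\},
\]
where $\cl(w)=\bigcup_{b\in w}\cl(b)$. Then $b\in\cl(y)$ implies
$\cl(b)\subset\cl(y)$. Call $u$ \emph{closed} if $\cl(u)=u$.

We add the new points in order, keeping the structure pointed with top $t$. Let $y$
be assigned to $(w,j)$. List the one-point extensions of $s(y)$ in a sequence that
depends only on $w$, and copy the $j$-th one onto $\cl(y)$. Choose a number $N(y)$
larger than $|s(y)|$, than $h_b(y)$ for all $b\in s(y)$, and than all entries of
members of $\Phi_t(u)$ for $u\subset\cl(y)$. For $a\in A$ put $N(a)=0$.

The remaining data whose carrier has $y$ as its last new point are called
\emph{free}. Free data are neutral, except that
\[
o_t(s,u)=0\ \text{ for }s\neq t,\qquad d_t(z,b)=\max\{N(z),N(b),h_b(z)\}.
\]
For Lemma~\ref{maximal} there are two more exceptions. First, a free bit
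$q_t(e,p,a,b)$ is $1$ if and only if $R_0(a,b)$ holds. Second, if $u$ is closed and
$\Phi_t(u)$ is free, then $\Phi_t(u)$ is the set of all $v\in\omega^u$ that are not
admissible. Here $v$ is \emph{admissible} if there are $z\in M\setminus u$ and
$n<\omega$ such that
\begin{enumerate}[(i)]
\item $v(b)\geq n$ for at least one $b\in u$, and $v(b)<n$ for at most $n$ points
$b\in u$;
\item $h_b(z)\leq\max\{v(b),n\}$ for all $b\in u$.
\end{enumerate}
This set $\Phi_t(u)$ is finite. To see this, fix $z\notin u$ and let
$n=|u|+\max_{b\in u}h_b(z)$. Every $v$ with an entry $\geq n$ is then admissible.

\smallskip
\emph{The structure stays pointed.} By Observation~\ref{local} we only have to
check that $G_t$ is lawful. Let $\Phi_t(u)\neq\emptyset$ and $z\notin u$, and put
$v=\langle d_t(z,b)\mid b\in u\rangle$. The set $u$ contains a new point. Let $y$
be the last one.

Assume first that $u\subset\cl(y)$. If $z\in\cl(y)$ or $y\in\cl(z)$, then
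$u\cup\{z\}$ lies in one of the pointed structures $\cl(y)$ and $\cl(z)$.
Otherwise $d_t(z,y)$ is free, so $v(y)\geq N(y)$. In both cases
$v\notin\Phi_t(u)$.

If $u\not\subset\cl(y)$, then $\Phi_t(u)$ is free. So we are proving
Lemma~\ref{maximal} and $u$ is closed. Then $t\in u$, and hence $z$ is new. If
$u\subset s(z)$, we are done, because $\cl(z)$ is pointed. Otherwise consider any
$b\in u\setminus s(z)$. Since $z\notin\cl(b)$, the datum $d_t(z,b)$ is free, and so
$v(b)\geq\max\{N(z),h_b(z)\}$. It follows that $z$ and $n=N(z)$ witness that $v$ is
admissible.

\smallskip
\emph{The structure is rich.} Let $w$ be finite with $t\in w$. By
Lemma~\ref{finite}, any one-point extension of $w$ is contained in a one-point
extension of $\cl(w)$, and each of these was realized. This proves
Lemma~\ref{saturate}. From here on we are in the setting of Lemma~\ref{maximal}.

\smallskip
\emph{The frame $G_t$ has no proper lawful extension.} Suppose that $z^*\notin M$
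is a point of such an extension, and let $g(b)=d(z^*,b)$ for $b\in M$. As $M$ is
uncountable, there is an $n_0$ such that $g\leq n_0$ on $\cl(b)$ for uncountably
many $b$. By the $\Delta$-system lemma there is an infinite set $Z$ of such points
$b$, none of which lies in the closure of another.

Given a finite $w\subset M$, let $m\geq n_0$ bound $g$ on $\cl(w)$. Choose
$w'\subset Z\setminus\cl(w)$ of size $m+2$, and put $u=\cl(w\cup w')$. Then $u$ is
closed and $g\leq m$ on $u$. The closure of any single point of $u$ omits a member
of $w'$, so $\Phi_t(u)$ is free. By lawfulness $g\rest u$ is admissible, with
witnesses $z$ and $n$ say.

By the first half of (i), $n\leq m<|w'|$. By the second half, some $b\in w'$ has
$n\leq g(b)\leq n_0$. Now (ii) shows that $z$ belongs to
\[
X_b=\{z\in M\mid z\neq b\text{ and }h_b(z)\leq\max\{g(b),n_0\}\}
\]
for every $b\in w$. So the sets $X_b$ have the finite intersection property. An
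ultrafilter containing all of them is non-principal and bounds every $h_b$, which
is a contradiction.

\smallskip
\emph{The frame $G_t$ does not expand to a model of $\sigma^*$.} Suppose that it
does. Since $M$ is uncountable, (a)--(c) hold. Pick
$p\notin\bigcup_n\cl(e_n)$. For any $a,b$, all but finitely many $e_n$ lie outside
$\cl(\{p,a,b\})$, and for these $n$ the bit $q_t(e_n,p,a,b)$ is free. By (b),
$R^+(p,\cdot)=R_0$. Then (c) contradicts the choice of $R_0$.

Models of $\sigma^*$ are lawful, so an embedding of $G_t$ into one would be onto.
We have just excluded this.
\end{proof}

\subsection{Amalgamation spectra}\label{apsection}

To amalgamate two models we add a new top, whose opinions must be close to those of
both old tops. The top of the base model shows that the two old tops are close to
each other, except in their opinions about that top itself. This one exception is
where $F$ enters.

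\begin{lemma}\label{amalgam}
Let $M_0\subset M_1,M_2$ be models of $\chi$ with $M_1\cap M_2=M_0$ and
$|M_0|\notin F$. Then $M_1$ and $M_2$ are substructures of a model of $\chi$ of
size $|M_1|+|M_2|$.
\end{lemma}

\begin{proof}
Let $t_i$ be the top of $M_i$, and let $A=M_1\cup M_2\cup\{t\}$ for a fresh point
$t$. Make neutral all data whose carrier lies in neither $M_1$ nor $M_2$, except
that for $s\neq t$,
\[
o_t(s,u)=
\begin{cases}
o_{t_1}(s,u)&\text{if $\{s\}\cup u\subset M_1$ and $s\neq t_1$,}\\
o_{t_2}(s,u)&\text{otherwise, if $\{s\}\cup u\subset M_2$ and $s\neq t_2$,}\\
0&\text{in all other cases.}
\end{cases}
\]
Clauses (1)--(3) of Definition~\ref{top} hold for $t$, and every $\Phi_t(u)$ is
empty. By Lemma~\ref{saturate} it suffices to show that each $\Delta_t(x,s)$ is
$s$-small.

Let $u\in\Delta_t(x,s)$. Then $x\neq t$ and $o_x(s,u)\neq*$. So for some
$i\in\{1,2\}$ we have $\{x,s\}\cup u\subset M_i$ and $s\neq t_i$. If
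$o_t(s,u)=o_{t_i}(s,u)$, then $u$ belongs to the $s$-small family
$\Delta_{t_i}(x,s)$ of $M_i$. If not, then $i=2$ and $o_t(s,u)$ was given by the
first case. Thus $s\in M_0\setminus\{t_1,t_2\}$, and $u$ belongs to
\[
\mathcal D=\{u\in[M_0]^{<\omega}\mid o_{t_1}(s,u)\neq o_{t_2}(s,u)\}.
\]
It remains to see that $\mathcal D$ is $s$-small.

If $s\neq t_0$, then $o_{t_0}(s,u)\neq*$ for all finite $u\subset M_0$. Hence
$\mathcal D\subset\Delta_{t_1}(t_0,s)\cup\Delta_{t_2}(t_0,s)$, which is $s$-small.
If $s=t_0$, then $G_s\rest M_0$ is a lawful frame whose size is not in $F$. By
Lemmas~\ref{expand} and~\ref{patterns}, the whole of $[M_0]^{<\omega}$ has a
certificate.
\end{proof}

\begin{lemma}\label{newtop}
Let $M$ be a model of $\chi$ with top $t_0$, and let $i\in\{0,1\}$. There is a
model $M^i\supset M$ of $\chi$, of the same size, whose top $t^i$ lies outside $M$
and satisfies $o_{t^i}(t_0,u)=i$ for all finite $u\subset M$.
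\end{lemma}

\begin{proof}
Add a point $t^i$. For $s\in M\setminus\{t_0\}$ and $u\subset M$ put
$o_{t^i}(s,u)=o_{t_0}(s,u)$. For all other pairs $(s,u)$ with $s\in M$ put
$o_{t^i}(s,u)=i$. Make the remaining data neutral. Then $\Delta_{t^i}(x,s)$ is
either empty or equal to the family $\Delta_{t_0}(x,s)$ of $M$, so it is $s$-small.
Now apply Lemma~\ref{saturate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that $\chi$ is complete and has models in all infinite cardinalities.
It has no maximal models by Lemma~\ref{newtop}, and (1) follows from
Lemma~\ref{amalgam}.

For (2), let $M$ be given by Lemma~\ref{maximal}, with top $t_0$. Suppose that the
models $M^0$ and $M^1$ of Lemma~\ref{newtop} embed over $M$ into a model of $\chi$
with top $t$. We identify $t^0$ and $t^1$ with their images. These points have
opinions about $t_0$, so $t\neq t_0$. Hence for each finite $u\subset M$ the value
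$o_t(t_0,u)$ is $0$ or $1$, and
\[
[M]^{<\omega}\subset\Delta_t(t^0,t_0)\cup\Delta_t(t^1,t_0).
\]
So $[M]^{<\omega}$ is covered by finitely many complexes with certificates for
$G_{t_0}$. One of them contains all of $[M]^{<\omega}$. Otherwise we could choose a
finite set missing from each complex, and the union of these sets would belong to
none. By Lemma~\ref{patterns}, $G_{t_0}\rest M$ embeds into a model of $\sigma^*$.
This contradicts the choice of $M$.
\end{proof}

\subsection{Elementary embeddings}

A variant of Marker's extensions \cite{Ma} makes all embeddings first-order
elementary without changing the spectrum.

\begin{prop}\label{marker}
For every complete sentence $\phi$ in a relational vocabulary there is a complete
sentence $\phi'$ with $\Spec(\phi')=\Spec(\phi)$ and
$\APSpec(\phi')=\APSpec(\phi)$, such that all embeddings between models of $\phi'$
are first-order elementary.
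\end{prop}

\begin{proof}
Fix disjoint countable dense sets $C_0,C_1\subset2^\omega$. Given $M\models\phi$,
form $M'$ by attaching to the set $M$ a fiber over each pair $(P,\bar a)$, where
$P$ is a relation symbol and $\bar a$ is a tuple of the right length. The fiber is
a copy of $C_1$ if $P(\bar a)$ holds, and of $C_0$ if it fails. The vocabulary of
$M'$ has a predicate for $M$, a predicate for the union of the $P$-fibers for each
$P$, functions sending a point of a fiber to the entries of its tuple, and
predicates $U_n$ giving the $n$-th bit of a point of a fiber. The relations $P$
themselves are dropped.

One $\lomegaone$-sentence $\phi'$ axiomatizes the structures $M'$ up to
isomorphism. The embeddings $M'\to N'$ are exactly the maps induced by embeddings
$M\to N$. So $\phi'$ is complete and has the same two spectra as $\phi$.

Let $M\subset N$, and pass to a reduct with only finitely many $U_n$. There all
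fibers are isomorphic, so every permutation of $N$ lifts to an automorphism of
$N'$. The lift can be chosen to fix the fibers over fixed tuples pointwise. Hence
any point of $N'$ can be moved into $M'$ by an automorphism that fixes finitely
many given points of $M'$. By the Tarski--Vaught test, $M'\prec N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elementary}]
Here we use $\phi$-patterns, with $\tau_0$ empty. Let $K$ be the class of sets $M$
with the following data:
\begin{itemize}
\item a color, red or blue, for each $x\in M$;
\item a complex $\cC_x\subset[M]^{<\omega}$ for each $x\in M$;
\item a certificate for $\cC_x\cap\cC_z$, for each red $x$ and blue $z$.
\end{itemize}
The statement $u\in\cC_x$ has carrier $\{x\}\cup u$, and the pattern assigned to $u$
by the pair $x,z$ has carrier $\{x,z\}\cup u$.

Suppose that $M_0=M_1\cap M_2$ in $K$, and that $f$ is an injection of $M_0$ into a
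Skolem model of $\phi$. We amalgamate on $M_1\cup M_2$, adding no new members to
any $\cC_x$. Let $x$ be red, let $z$ be blue, and let $u\in\cC_x\cap\cC_z$. If $x$
and $z$ lie in a common $M_i$, then $\{x,z\}\cup u$ lies in $M_1$ or in $M_2$, and
the pattern of $u$ is already given. Otherwise $u\subset M_0$, and we assign to $u$
the pattern of $f\rest u$. The result is in $K$. So $K$ has disjoint amalgamation
over every base that is finite or has its size in $\Spec(\phi)$.

In particular the finite members of $K$ form a Fra\"iss\'e class. Let $\phi^*$ say
that the structure is in $K$ and realizes all one-point extensions of its finite
substructures. By back-and-forth, $\phi^*$ is complete and embeddings between its
models are $\linf$-elementary. Repeated amalgamation over finite bases extends each
member of $K$ of size at most $\lambda$ to a model of $\phi^*$ of size $\lambda$,
for any infinite $\lambda$. So $\phi^*$ has models in all infinite cardinalities,
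it has no maximal models, and $\Spec(\phi)\subset\APSpec(\phi^*)$.

Now let $\lambda\notin\Spec(\phi)$ be infinite. Let $Y\in K$ have size $\lambda$,
with all complexes empty. Extend $Y$ in two ways, by a red point $x$ and by a blue
point $z$, with $\cC_x=\cC_z=[Y]^{<\omega}$. Extend $Y$ to a model $M_0$ of
$\phi^*$ of size $\lambda$ by a chain of amalgamations with finite structures over
finite bases. Perform the same amalgamations, with the same injections $f$,
starting from $Y\cup\{x\}$ and from $Y\cup\{z\}$. This gives extensions
$M_0\cup\{x\}$ and $M_0\cup\{z\}$ of $M_0$ in $K$. Extend them to models $M_1$ and
$M_2$ of $\phi^*$ of size $\lambda$.

In an amalgam of $M_1$ and $M_2$ over $M_0$, the pair $x,z$ would provide a
certificate for $[Y]^{<\omega}$. By Lemma~\ref{patterns}, $\phi$ would have a model
of size at least $\lambda$, and hence one of size $\lambda$. So
$\lambda\notin\APSpec(\phi^*)$.
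\end{proof}

\begin{openq}
Does Theorem~\ref{main} hold with a sentence $\chi$ for which all embeddings
between models are $\linf$-elementary?
\end{openq}

We have not been able to decide this. Our proof depends on replacing the top, which
an $\linf$-elementary embedding cannot do.

\section{Particular Spectra and Consistency Results}\label{spectra}

The following facts go back to Mycielski \cite{My}, Juh\'asz \cite{Ju} and Mr\'owka
\cite{Mr}. We include the short proofs.

\begin{lemma}\label{mrowka}
\begin{enumerate}
\item Every infinite cardinal below the first weakly inaccessible is in $\Mr$.
\item If $\nu$ is infinite and no cardinal $\leq\nu$ is measurable, then
$2^\nu\in\Mr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the functions $h_b$ witness $\kappa\in\Mr$, that $f:X\to\kappa$, and
that $U$ bounds every $h_b\circ f$. Then $f$ is constant on a member of $U$. We say
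that the functions $h_b\circ f$ \emph{stabilize} $f$.

(1) We use induction. The identity function witnesses $\aleph_0\in\Mr$. If $\kappa$
is singular, partition it into $\mathrm{cf}(\kappa)$ smaller infinite pieces.
Stabilize the map that sends a point to its piece, and add a witnessing family for
each piece, extended by $0$.

For $\kappa^+$, fix injections $e_\alpha:\alpha\to\kappa$. For each
$\alpha<\kappa^+$ stabilize both $y\mapsto e_\alpha(y)$ and $y\mapsto e_y(\alpha)$,
extended by $0$ where undefined. Let $U$ bound all the resulting functions. If $U$
contains some $\alpha<\kappa^+$, then $U$ is principal, since $e_\alpha$ is
injective. Otherwise two different ordinals $\alpha$ give the same constant value
of $e_y(\alpha)$ on a member of $U$. This contradicts the injectivity of $e_y$.

(2) For $A,B\subset\nu$ let $f_A(B)$ be the least point of the symmetric difference
of $A$ and $B$, with $f_A(A)=0$. Use the $2^\nu$ functions $h\circ f_A$ on
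$\mathcal P(\nu)$, where $h\in\omega^\nu$. If $U$ bounds them all, then its image
under each $f_A$ is countably complete, and hence principal. Let
$A=\{\alpha\mid\{B\mid\alpha\in B\}\in U\}$, and let $\alpha$ be the value of $f_A$
on a member of $U$. Almost all $B$ agree with $A$ at $\alpha$, so almost all $B$
are equal to $A$.
\end{proof}

\begin{corollary}\label{exact}
Let $S$ be a class of uncountable cardinals such that every uncountable cardinal
outside $S$ is in $\Mr$. (This holds for every $S$ if there are no weakly
inaccessible cardinals.) The following are equivalent.
\begin{enumerate}
\item $S$ is $\Pi^1_2$.
\item $S=\APSpec(\phi)\setminus\{\aleph_0\}$ for some $\lomegaone$-sentence $\phi$.
\item $S=\APSpec(\chi)\setminus\{\aleph_0\}$ for some complete sentence $\chi$ with
arbitrarily large models.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{main} shows that (1) implies (3), and (3) clearly implies (2). For the
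remaining implication, note that an amalgam of models of size $\kappa$ can be taken
of size $\kappa$. So $\kappa\notin\APSpec(\phi)$ if and only if either no structure
on $\kappa$ satisfies $\phi$, or there is a triple of models on $\kappa$ for which
no structure and pair of maps on $\kappa$ form an amalgam. This is a $\Sigma^1_2$
condition.
\end{proof}

The properties of being a well-ordering, of being an initial ordinal or a regular
cardinal in a given well-ordering, and of listing all subsets of a given set are
expressed by universal second-order quantifiers. Their failures are expressed by
existential ones. It follows that all the classes used below are $\Sigma^1_2$.

\begin{corollary}\label{intervals}
If $\kappa\in\Mr$ is the least member of a $\Sigma^1_2$ class of uncountable
cardinals, then some complete sentence with arbitrarily large models has
amalgamation spectrum $[\aleph_0,\kappa)$. In particular, it is provable in ZFC
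that
\[
[\aleph_0,\aleph_{\omega_1}),\qquad[\aleph_0,\aleph_{\omega_1}],\qquad
[\aleph_0,2^{\aleph_1})
\]
are amalgamation spectra of such sentences.
\end{corollary}

\begin{proof}
Take $\chi$ from Theorem~\ref{main}, and add a second sort that is an infinite set
without structure. The new sentence is complete. In a triple of size
$\lambda<\kappa$, the first sort of the base has size below $\kappa$, so
Lemma~\ref{amalgam} gives an amalgam. If $\lambda\geq\kappa$, take a triple of
models of $\chi$ of size $\kappa$ with no amalgam, and give all three the same
second sort of size $\lambda$. For the examples use $\kappa=\aleph_{\omega_1}$,
$\aleph_{\omega_1+1}$ and $2^{\aleph_1}$, which are in $\Mr$ by
Lemma~\ref{mrowka}.
\end{proof}

The last of these sentences has a right-closed spectrum under GCH, and a right-open
one whenever $2^{\aleph_1}$ is a limit cardinal, weakly inaccessible or not. No
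Mahlo cardinal is involved. A single complete sentence can in fact vary much more.

\begin{corollary}\label{easton}
There is a complete sentence $\chi$ with the following property. If $V=L$ and $X$
is any set of regular cardinals, then in some cofinality-preserving extension
$\chi$ fails amalgamation exactly in the cardinals $\nu^{++}$ with $\nu\in X$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the class of all $\kappa$ such that
$\kappa=2^\nu=\nu^{++}$ for some regular $\nu$. By Easton's theorem \cite{Je},
there is a cofinality-preserving set-generic extension in which $2^\nu=\nu^{++}$
for $\nu\in X$, and $2^\nu=\nu^+$ for all other regular $\nu$. This extension has
no measurable cardinals, so Lemma~\ref{mrowka}(2) applies.
\end{proof}

\begin{corollary}\label{hanf}
There is a complete sentence that satisfies amalgamation cofinally and fails it
cofinally below the first measurable cardinal, or in the class of all cardinals if
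there is no measurable. Moreover, the following are equivalent.
\begin{enumerate}
\item There is a measurable cardinal.
\item There is a cardinal $\mu\geq\aleph_0$ such that every complete sentence with
$\mu$ in its amalgamation spectrum satisfies amalgamation in all $\lambda\geq\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $i=1,2$ let $F_i=\{\beth_{\delta+i}\mid\delta\text{ a limit ordinal}\}$, and
let $\chi_i$ be given by Theorem~\ref{main}. The members of $F_i$ below the first
measurable are in $\Mr$, so $\chi_1$ proves the first statement.

If there is no measurable, then both $\chi_i$ fail amalgamation in arbitrarily
large cardinals. Any infinite $\mu$ lies outside one of the disjoint classes $F_1$
and $F_2$, so one of the two sentences satisfies amalgamation in $\mu$. Thus (2)
fails.

Conversely, let $\mathfrak m$ be measurable. Suppose that a sentence $\phi$ has a
triple of models of size $\kappa\geq\mathfrak m$ with no amalgam. Iterated
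ultrapowers by a measure on $\mathfrak m$ give $\lomegaone$-elementary extensions
of the triple with arbitrarily large base. By the L\"owenheim--Skolem theorem, the
triple therefore extends to a triple of models of any size $\lambda\geq\kappa$. An
amalgam of the larger triple would also amalgamate the original one. So $\phi$
fails amalgamation in every $\lambda\geq\kappa$.

Up to renaming there is only a set of sentences. Choose $\mu\geq\mathfrak m$ above
the least such $\kappa$ for every sentence that has one. A sentence with $\mu$ in
its amalgamation spectrum has arbitrarily large models, because
$\mu\geq\beth_{\omega_1}$, and it has no failure of amalgamation at or above
$\mathfrak m$. So $\mu$ witnesses (2).
\end{proof}

Finally we return to the Kurepa sentence $\psi$. By \cite{SS}, it is consistent
that $2^{\aleph_0}<\aleph_{\omega_1}<2^{\aleph_1}$ and
$\Spec(\psi)=[\aleph_0,\aleph_{\omega_1}]$. Relative to a Mahlo cardinal, it is
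also consistent that $2^{\aleph_1}$ is weakly inaccessible and
$\Spec(\psi)=[\aleph_0,2^{\aleph_1})$. Theorem~\ref{elementary} now gives the
following.

\begin{corollary}
In each of these two models, the complete sentence $\psi^*$ has arbitrarily large
models, and its amalgamation spectrum under $\linf$-elementary embeddings is the
stated interval.
\end{corollary}

\end{document}
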